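\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\Fix}{\operatorname{Fix}}
\newcommand{\Id}{\operatorname{Id}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\NN}{\mathbb N}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\eps}{\varepsilon}
\newcommand{\bx}{\mathbf x}
\newcommand{\bJ}{\mathbf J}
\newcommand{\bR}{\mathbf R}
\newcommand{\bS}{\mathbf S}

\begin{document}

\title{Approximate Fixed Points of Commuting Mappings:\\ Liftings and Averages}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}\noindent
A nonexpansive self-mapping of a bounded closed convex set need not have a fixed point, but it always has approximate fixed points. A long-standing question in metric fixed point theory is whether two such mappings must have approximate fixed points in common when they commute.

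We show that the answer is no. By lifting fixed points of an average to a product space, we obtain commuting isometries $S$ and $T$ on a weakly compact convex subset of $L_1$ such that $\|Sx-Tx\|$ always equals the diameter of the set. We then determine, for every commutative monoid, exactly which subsets have common approximate fixed points in all nonexpansive representations.

Averaging also answers a question of Goebel and Jap\'on Pineda. In every Banach space, and for all weights, a mean nonexpansive self-mapping of a bounded closed convex set has approximate fixed points, and its fixed point set is that of a nonexpansive self-mapping.
\end{abstract}

{\small\noindent{\bfseries 2020 Mathematics Subject Classification:}
Primary 47H09, 47H10; Secondary 46B20, 47H20.}

\section{Introduction}

Our standing assumption is that
\begin{equation}
\boxed{\text{$C$ is a nonempty bounded closed convex subset of a real Banach space $X$.}}
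\end{equation}
A mapping $T\colon C\to C$ is \textbf{nonexpansive} if $\|Tx-Ty\|\le\|x-y\|$ for all $x$ and $y$ in $C$. It is an \textbf{isometry} if equality always holds; surjectivity is not required. The set $\Fix T$ of fixed points can be empty, even for an isometry on a weakly compact convex set \cite{Alspach}. However, $\inf_{x\in C}\|x-Tx\|=0$ for every nonexpansive $T$. We say that a family $(T_a)_{a\in A}$ has \textbf{common approximate fixed points} if, for every finite $F\subseteq A$ and every $\eps>0$,
\begin{equation}
(\exists x\in C)(\forall a\in F)\quad \|x-T_ax\|\le\eps.
\end{equation}

The \textbf{common approximate fixed point problem} asks whether every pair of commuting nonexpansive self-mappings of $C$ has this property; see \cite{Wis} and its references. The answer is known to be affirmative under various extra hypotheses.
\begin{itemize}
\item A common fixed point exists if $C$ is weakly compact and each of its nonempty closed convex subsets has the fixed point property (Bruck \cite{Bruck}). By the recent preprint \cite{OpenAI}, this covers all reflexive spaces.
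\item A common fixed point exists if $C$ is weak$^*$ compact and the mappings are weak$^*$ continuous (Borzdy\'nski and Wi\'snicki \cite{BW14}).
\item Averaged mappings and firmly nonexpansive mappings are uniformly asymptotically regular (see \cite[Section~3]{BW15}). If two such mappings $S$ and $T$ commute, then both nearly fix $S^nT^nx$ for large $n$.
\end{itemize}
In the negative direction, Alspach's example \cite{Alspach} and Schechtman's commuting families \cite{Schechtman} concern the absence of exact fixed points. To our knowledge, the approximate problem has remained open.

\emph{We solve this problem in the negative, and we identify precisely which algebraic relations among commuting mappings force common approximate fixed points.}

The counterexample is short (Theorem~\ref{t:two}). The criterion (Corollary~\ref{c:main}) is that all quotients of words in the given mappings be comparable with the identity under divisibility. For instance, commuting bijective isometries always have common approximate fixed points, whereas commuting nonexpansive mappings with $S^3=T^2$ need not.

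Our use of averages is in the spirit of the following result of Bauschke, Wang, and Wylie. It is not invoked in the proofs.

\begin{fact}\label{f:BWW}
{\rm (See \cite[Theorem~2.1 and Section~3]{BWW}.)}
Let $J_i=(\Id+A_i)^{-1}$, $1\le i\le m$, be resolvents of maximally monotone operators on a Hilbert space, and let $\lambda_i\in\left]0,1\right[$ sum to $1$. Then $x\mapsto(J_ix)_i$ is a bi-Lipschitz bijection from $\Fix\sum_i\lambda_iJ_i$ onto $\Fix(\bJ\circ\bR)$, with inverse $(x_i)_i\mapsto\sum_i\lambda_ix_i$. Here
\begin{equation}\label{e:R}
(\bJ\bx)_i=\Big(\Id+\frac{A_i}{1-\lambda_i}\Big)^{-1}x_i
\quad\text{and}\quad
(\bR\bx)_i=\sum_{j\ne i}\frac{\lambda_j}{1-\lambda_i}\,x_j .
\end{equation}
\end{fact}

Thus a fixed point of an average can be exchanged for the family of its images, and each image is then compared with the average of the \emph{other} ones.

In Section~\ref{s:lift}, we apply a similar lifting to an average that fixes every point, and we obtain the counterexample. In Section~\ref{s:pos}, we lift a point to its orbit and average back; this proves that the criterion is sufficient. Its necessity is the subject of Section~\ref{s:neg}. In Section~\ref{s:mean}, the operator $\bR$ appears in the solution of a second open problem, on mean nonexpansive mappings. Two technical lemmas are proved in the appendices.

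We write $\NN=\{0,1,2,\ldots\}$, and we shall need the following standard tools.

\begin{fact}\label{f:basic}
{\rm (See, e.g., \cite{GK}.)}
Let $T,T_1,\ldots,T_k\colon C\to C$ be nonexpansive. Then:
\begin{enumerate}
\item[\rm(i)] $\inf_{x\in C}\|x-Tx\|=0$.
\item[\rm(ii)] $(\forall x\in C)$ $\|x-T_1\cdots T_kx\|\le\sum_{i=1}^k\|x-T_ix\|$.
\end{enumerate}
\end{fact}

Let $d$ be a pseudometric on a set $M$, and let $x$ and $y$ be finitely supported probability vectors on $M$. A \textbf{coupling} of $x$ and $y$ is a probability vector $\kappa$ on $M\times M$ with marginals $x$ and $y$. We set
\begin{equation}
W_d(x,y)=\min_\kappa\sum_{m,m'}\kappa(m,m')\,d(m,m').
\end{equation}

\begin{fact}[Kantorovich--Rubinstein]\label{f:KR}
{\rm (See, e.g., \cite[Chapter~1]{Villani}.)}
The number $W_d(x,y)$ is the supremum of $\sum_m f(m)\big(x(m)-y(m)\big)$ over all $f\colon M\to\mathbb R$ that are $1$-Lipschitz for $d$.
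\end{fact}

\section{A Counterexample from a Product Space}\label{s:lift}

Equip $\Omega=[-1,1]^{\NN}$ with the product of the uniform probability measures, and set
\begin{equation}
\boxed{K=\{x\in L_1(\Omega)\mid |x|\le1\text{ a.e.}\}.}
\end{equation}
This order interval is convex and weakly compact, and its diameter is $2$. For $u$ and $t$ in $[-1,1]$, let $J_ut=1$ if $t>u$, and let $J_ut=-1$ otherwise. For all $s$ and $t$ in $[-1,1]$,
\begin{equation}\label{e:thr}
\frac12\int_{-1}^1J_ut\,du=t
\quad\text{and}\quad
\frac12\int_{-1}^1|J_us-J_ut|\,du=|s-t|.
\end{equation}
Hence every $x\in K$ is a fixed point of the average of the mappings $x\mapsto J_u\circ x$. As in Fact~\ref{f:BWW}, we lift $x$ to the family $(J_u\circ x)_u$, which lies in $L_1([-1,1]\times\Omega)$. Splitting off the first coordinate identifies $\Omega$ with $[-1,1]\times\Omega$. The lifting therefore becomes a self-mapping:
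\begin{equation}
\boxed{\Lambda\colon K\to K,\qquad(\Lambda x)(u,\omega)=J_u\big(x(\omega)\big).}
\end{equation}

\begin{lemma}[properties of the lifting]\label{l:lift}
Let $x$ and $y$ be in $K$. Then:
\begin{enumerate}
\item[\rm(i)] $\|\Lambda x-\Lambda y\|=\|x-y\|$.
\item[\rm(ii)] $|\Lambda x|=1$ a.e.
\item[\rm(iii)] If $|x|=1$ a.e., then $(\Lambda x)(u,\omega)=x(\omega)$ a.e., and hence $\Lambda(-x)=-\Lambda x$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i): Combine \eqref{e:thr} with Fubini's theorem.
(ii): Each $J_u$ takes its values in $\{-1,1\}$.
(iii): If $-1<u<1$, then $J_u$ fixes both $1$ and $-1$.
\end{proof}

The mapping $\Lambda$ is not odd, because $\Lambda0\ne0$. It is odd on its own range, and this is all that commutativity requires.

\begin{theorem}[two commuting isometries]\label{t:two}
The mappings $S=\Lambda$ and $T=-\Lambda$ are commuting isometries from $K$ to $K$, and
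\begin{equation}
(\forall x\in K)\quad\|Sx-Tx\|=2=\diam K.
\end{equation}
In particular, $\max\{\|x-Sx\|,\|x-Tx\|\}\ge1$ for every $x\in K$.
\end{theorem}
\begin{proof}
Both mappings are isometries by Lemma~\ref{l:lift}(i). Let $x\in K$. By Lemma~\ref{l:lift}(ii) and (iii),
\[
STx=\Lambda(-\Lambda x)=-\Lambda(\Lambda x)=TSx
\]
and $\|Sx-Tx\|=2\|\Lambda x\|=2$. The triangle inequality gives the last assertion.
\end{proof}

It does not help to assume that proper subfamilies have common fixed points. To see this, we compose a coordinatewise lifting with linear operators that permute the coordinates.

\begin{theorem}[any number of mappings]\label{t:many}
Let $m\ge2$. There exist a weakly compact convex set $C\subseteq L_1[0,1]$ and commuting isometries $T_1,\ldots,T_m\colon C\to C$ such that any $m-1$ of them have a common fixed point, while
\begin{equation}\label{e:many}
(\forall\bx\in C)\quad\max_{1\le i\le m}\|\bx-T_i\bx\|\ge\frac1{m-1}.
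\end{equation}
\end{theorem}
\begin{proof}
Let $E=(\ZZ/(2m-2)\ZZ)^m$, with standard generators $e_1,\ldots,e_m$, and set
\[
v=e_1+\cdots+e_{m-1}-(m-1)e_m.
\]
Give $L_1(\Omega)^E$ the norm $\|\bx\|=|E|^{-1}\sum_{g\in E}\|x_g\|$. This space is $L_1(E\times\Omega)$, so it is linearly isometric to $L_1[0,1]$. Its subset
\[
C=\{\bx\in K^E\mid(\forall g\in E)\ x_{g+v}=-x_g\}
\]
is convex and weakly compact. Put $s_g=(-1)^{g_1}$, and define
\[
(\bJ\bx)_g=s_g\Lambda(s_gx_g),\qquad(\bR_i\bx)_g=x_{g+e_i},\qquad T_i=\bR_i\circ\bJ.
\]
Since $s_{g+v}=-s_g$, these are all isometries from $C$ to $C$.

Let $\bS$ consist of those $\bx\in C$ with $|x_g|=1$ a.e.\ for every $g$. Then $\bJ(C)\subseteq\bS$ and $\bR_i(\bS)\subseteq\bS$. For $\bx\in\bS$, Lemma~\ref{l:lift}(iii) gives $(\bJ\bx)_g=\Lambda x_g$. Thus $\bJ$ commutes with each $\bR_i$ on $\bS$, and induction yields
\[
T_{i_1}\cdots T_{i_k}=\bR_{i_1}\cdots\bR_{i_k}\bJ^k.
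\]
In particular, the $T_i$ commute. On $C$ we have $\bR_1\cdots\bR_{m-1}=-\bR_m^{m-1}$. Therefore,
\[
\|T_1\cdots T_{m-1}\bx-T_m^{m-1}\bx\|=2\|T_m^{m-1}\bx\|=2,
\]
and \eqref{e:many} follows from Fact~\ref{f:basic}(ii).

Finally, fix $j$. Let $x_g$ be the constant function $(-1)^{g_j}$ if $j<m$, and the constant function $(-1)^{\lfloor g_m/(m-1)\rfloor}$ if $j=m$. Then $\bx\in C$, $\bJ\bx=\bx$, and $\bR_i\bx=\bx$ for all $i\ne j$.
\end{proof}

\begin{remark}
The identities \eqref{e:thr} are the classical layer cake formulas. If one lifts instead with the two functions $\min\{2t+1,1\}$ and $\max\{2t-1,-1\}$, whose average is also $t$, then one obtains Alspach's mapping \cite{Alspach} up to normalization. Using a continuum of thresholds makes every image an extreme point of $K$ after a single step.
\end{remark}

\section{Averages Along Orbits}\label{s:pos}

In this section and the next,
\begin{equation}
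\boxed{\text{$(P,+)$ is a commutative monoid with group of differences $G$.}}
\end{equation}
Thus there is a homomorphism $\pi\colon P\to G$ such that $G=\pi(P)-\pi(P)$, and $\pi(p)=\pi(q)$ if and only if $p+e=q+e$ for some $e\in P$. We fix a subset $A$ of $P$, and we set
\begin{equation}
\boxed{G_+=\pi(P),\qquad H=\text{the subgroup of $G$ generated by $\pi(A)$}.}
\end{equation}
A \textbf{representation} of $P$ on $C$ is a family $(T_p)_{p\in P}$ of nonexpansive self-mappings of $C$ such that $T_0=\Id$ and $T_{p+q}=T_pT_q$. The decisive condition is
\begin{equation}\label{e:crit}
\boxed{H\subseteq G_+\cup(-G_+).}
\end{equation}

Let a representation be given. We lift $x\in C$ to its orbit $(T_px)_{p\in P}$, and we record the distances between coordinates in the function
\begin{equation}
\psi_x\colon G\to[0,\diam C]\colon g\mapsto\inf\big\{\|T_px-T_qx\|\ \big|\ \pi(p)-\pi(q)=g\big\}.
\end{equation}
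This function is even, and $\psi_x(0)=0$.

\begin{lemma}\label{l:deep}
Let $x\in C$, let $\eps>0$, and let finitely many pairs $(p,q)\in P\times P$ be given. Then there exists $c\in P$ such that, for each of these pairs,
\[
\|T_{p+c}x-T_{q+c}x\|\le\psi_x\big(\pi(p)-\pi(q)\big)+\eps.
\]
\end{lemma}
\begin{proof}
Consider one pair, and set $g=\pi(p)-\pi(q)$. Choose $p'$ and $q'$ such that $\pi(p')-\pi(q')=g$ and $\|T_{p'}x-T_{q'}x\|\le\psi_x(g)+\eps$. There exists $e\in P$ with $p+q'+e=p'+q+e$. Set $c_0=q'+e$. If $c=c_0+r$ with $r\in P$, then
\[
p+c=p'+(q+e+r)\quad\text{and}\quad q+c=q'+(q+e+r).
\]
Since $T_{q+e+r}$ is nonexpansive, every such $c$ works for this pair. The sum of the elements $c_0$ over all given pairs therefore works for all of them.
\end{proof}

For $s\in H$ and a real function $f$ on $H$ or on $G$, we write
\begin{equation}
(\Gamma_sf)(g)=\tfrac14f(g-s)+\tfrac12f(g)+\tfrac14f(g+s).
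\end{equation}

\begin{proposition}[averaging two coordinates]\label{p:heat}
Suppose that \eqref{e:crit} holds. Let $x\in C$, $s\in\pi(A)$, and $\eps>0$, and let $F\subseteq H$ be finite. Then there exists $y\in C$ such that $\psi_y\le\Gamma_s\psi_x+\eps$ on $F$.
\end{proposition}
\begin{proof}
Both sides of the inequality are even functions. By \eqref{e:crit}, we may thus assume that $F\subseteq G_+$. Write $s=\pi(a)$, and write $g=\pi(p_g)$ for $g\in F$. Set $b=\sum_{g\in F}p_g$, so that $b=p_g+q_g$ with $q_g\in P$. For $c\in P$, consider
\[
y=\tfrac12T_{b+c}x+\tfrac12T_{a+b+c}x.
\]
Let $g\in F$, and let $i$ and $j$ range over $\{0,1\}$. Convexity of the norm and nonexpansiveness of $T_{p_g}$ give
\begin{subequations}
\begin{align}
\psi_y(g)\le\|T_{p_g}y-y\|
&\le\frac12\sum_i\|T_{p_g}y-T_{p_g}T_{ia+q_g+c}x\|\\
&\le\frac12\sum_i\|y-T_{ia+q_g+c}x\|\\
&\le\frac14\sum_{i,j}\|T_{ja+b+c}x-T_{ia+q_g+c}x\|.
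\end{align}
\end{subequations}
We have $\pi(ja+b)-\pi(ia+q_g)=g+(j-i)s$. By Lemma~\ref{l:deep}, one choice of $c$ makes the last expression at most $(\Gamma_s\psi_x)(g)+\eps$ for all $g\in F$.
\end{proof}

At $g=0$, this estimate can be replaced by $\psi_y(0)=0$. The next proof spreads this gain over $H$, one generator at a time.

\begin{theorem}[sufficiency]\label{t:pos}
Suppose that \eqref{e:crit} holds. Then $(T_a)_{a\in A}$ has common approximate fixed points in every representation of $P$ on $C$.
\end{theorem}
\begin{proof}
Let $\Phi$ be the set of all $f\colon H\to[0,\diam C]$ with the following property: for every finite $F\subseteq H$ and every $\eps>0$, some $x\in C$ satisfies $\psi_x\le f+\eps$ on $F$. The set $\Phi$ contains the constant function $\diam C$, and it is closed under pointwise limits. Moreover,
\begin{equation}\label{e:stable}
(\forall f\in\Phi)(\forall s\in\pi(A))\quad\Gamma_sf\in\Phi.
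\end{equation}
To see this, choose $x$ with $\psi_x\le f+\eps$ on $F+\{-s,0,s\}$ and apply Proposition~\ref{p:heat}.

For a subgroup $N$ of $H$, let $\chi_N$ equal $0$ on $N$ and $1$ on $H\smallsetminus N$.

\texttt{Claim:} If $N$ is generated by finitely many elements of $\pi(A)$, and if $f\in\Phi$ is constant on each coset of $N$, then $\chi_Nf\in\Phi$.

We use induction on the number of generators. For $N=\{0\}$, the claim holds because $\psi_x(0)=0$ for every $x$. Assume that it holds for $N$. Let $s\in\pi(A)$, set $N'=N+\ZZ s$, and let $f\in\Phi$ be constant on each coset of $N'$. Define
\[
f_0=\chi_Nf\quad\text{and}\quad f_{n+1}=\chi_N\,\Gamma_sf_n.
\]
Each $f_n$ is constant on each coset of $N$ and agrees with $f$ outside $N'$. By \eqref{e:stable} and the induction hypothesis, each $f_n$ lies in $\Phi$.

Since $\Gamma_sf_0\le\Gamma_sf=f$, we have $f_1\le f_0$. The recursion preserves order, so $(f_n)_{n\in\NN}$ decreases to some $f_\infty\in\Phi$, and
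\[
f_\infty=\chi_N\Gamma_sf_\infty\le\Gamma_sf_\infty.
\]
Hence $k\mapsto f_\infty(ks)$ is a bounded convex function on $\ZZ$. Such a function is constant, and this one vanishes at $0$. It follows that $f_\infty=0$ on $N'$, i.e., $f_\infty=\chi_{N'}f$. The claim is proved.

Now let $F\subseteq A$ be finite, and let $\eps>0$. Apply the claim to the constant function $\diam C$ and to the subgroup generated by $\pi(F)$. This yields $x\in C$ with $\psi_x(\pi(a))\le\eps$ for all $a\in F$. By Lemma~\ref{l:deep}, there exists $c\in P$ such that $\|T_aT_cx-T_cx\|\le2\eps$ for all $a\in F$.
\end{proof}

\begin{remark}
The convexity argument above expresses the recurrence of the simple random walk on $\ZZ$. For a single mapping, random walks were used to bound displacements of averaged iterates by Cominetti, Soto, and Vaisman \cite{CSV}.
\end{remark}

\section{The Exact Criterion}\label{s:neg}

The lifting in Section~\ref{s:lift} turned every average into an extreme point. We now build a representation of $P$ on the same principle: each formal average gives rise to new point masses. Distances are measured by the Kantorovich--Rubinstein norm.

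\begin{theorem}[a universal counterexample]\label{t:neg}
There exist a Banach space $X$, a nonempty closed convex set $C\subseteq X$ with $\diam C\le1$, and a representation of $P$ on $C$ such that, for all $p$ and $q$ in $P$,
\begin{equation}
\pi(p)-\pi(q)\notin G_+\cup(-G_+)\quad\Rightarrow\quad(\forall x\in C)\ \ \|T_px-T_qx\|=1.
\end{equation}
\end{theorem}

We begin with a reduction. Let $U=G_+\cap(-G_+)$, and let $Q$ be the image of $G_+$ in $G/U$. Since $G_++U=G_+$, an element of $G$ lies in $G_+$ if and only if its class lies in $Q$. Furthermore, every representation of $Q$ induces one of $P$. In proving Theorem~\ref{t:neg}, we may therefore assume that
\begin{equation}\label{e:red}
P=G_+\subseteq G\quad\text{and}\quad P\cap(-P)=\{0\}.
\end{equation}
If $P=\{0\}$, then a singleton will do. So assume that $P^*=P\smallsetminus\{0\}$ is nonempty, and observe that $P^*+P\subseteq P^*$.

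For a set $M$, let $\Delta(M)$ be the set of finitely supported probability vectors on $M$ with rational entries. We view these as formal convex combinations, so that $\Delta(M)$ increases with $M$. We identify each $m\in M$ with its point mass and call it \textbf{pure}. All other elements of $\Delta(M)$ are \textbf{mixed}. Starting from a symbol $o$, define increasing sets by
\[
Z_0=\{o\},\qquad Z_{n+1}=\{o\}\cup\{\text{mixed elements of }\Delta(P^*\times Z_n)\},
\]
and set
\begin{equation}
\boxed{Z=\bigcup_{n\in\NN}Z_n,\qquad V=G\times Z,\qquad M=P^*\times Z,\qquad D=\Delta(M).}
\end{equation}
The mixed elements of $D$ are exactly the elements $z$ of $Z\smallsetminus\{o\}$. We identify such a $z$ with $(0,z)\in V$. Then $M\subseteq D\subseteq V$, and an element of $D$ is mixed if and only if its first coordinate is $0$. The group $G$ acts freely on $V$ by $g+(h,z)=(g+h,z)$, and
\begin{equation}\label{e:pure}
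(\forall p\in P^*)\quad p+D\subseteq M.
\end{equation}

Next, we define pseudometrics $d_n$ on $V$ recursively. Let $d_0$ be the discrete metric, with values $0$ and $1$. Suppose that $d_n$ has been defined. Each triple $(g,x,y)\in G\times D\times D$ determines a \textbf{link of level $n$}, which leads from $g+x$ to $g+y$ and has \textbf{cost} $W_{d_n}(x,y)$. A \textbf{chain} is a finite sequence of links, each starting where the previous one ends. Its cost is the sum of their costs. The empty chain leads from any point to itself. Set
\begin{equation}\label{e:dn}
d_{n+1}(v,w)=\inf\big(\{1\}\cup\{\text{costs of chains of level-$n$ links from $v$ to $w$}\}\big).
\end{equation}
Chains can be reversed and concatenated, so $d_{n+1}$ is a pseudometric. Since $d_1\le d_0$, induction shows that $(d_n)_{n\in\NN}$ decreases to a pseudometric $d\le1$.

The following lemma, proved in Appendix~A, shows that this process does not shorten the distances we need.

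\begin{lemma}[no short chains]\label{l:chain}
Let $\gamma\in G\smallsetminus(P\cup(-P))$. Then $d(v,\gamma+v)=1$ for every $v\in V$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{t:neg}]
On the space of finitely supported functions $\xi\colon M\to\mathbb R$, consider the seminorm
\[
\|\xi\|=\sup\Big\{\sum_mf(m)\xi(m)\ \Big|\ f\colon M\to[-1,1]\text{ is $1$-Lipschitz for $d$}\Big\}.
\]
Because $d\le1$, every $1$-Lipschitz function takes its values in $[-1,1]$ after a suitable constant is subtracted. By Fact~\ref{f:KR}, $\|x-y\|=W_d(x,y)$ for all $x$ and $y$ in $D$.

Let $X$ be the Banach space obtained by factoring out the null space and completing. Let $C$ be the closure of the image of $D$. Then $\diam C\le1$, and $C$ is convex because $D$ is stable under rational convex combinations.

For $p\in P$ and $x\in D$, set $T_px=p+x$. Then $T_0=\Id$ and $T_{p+q}=T_pT_q$. Let $p\in P^*$, and let $x$ and $y$ be in $D$. Using \eqref{e:pure} and chains that consist of one link, we obtain
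\[
\|T_px-T_py\|=d(p+x,p+y)\le\inf_nW_{d_n}(x,y)=W_d(x,y)=\|x-y\|.
\]
Here the infimum over $n$ was interchanged with the minimum over couplings. Consequently, the mappings $T_p$ pass to the quotient and extend to a representation on $C$.

Finally, suppose that $p-q\notin P\cup(-P)$. Then $p$ and $q$ lie in $P^*$. By \eqref{e:pure} and Lemma~\ref{l:chain}, $\|T_px-T_qx\|=d(p+x,q+x)=1$ for every $x\in D$. This extends to $C$ by continuity.
\end{proof}

We return to an arbitrary commutative monoid $P$ and combine the two directions.

\begin{corollary}[characterization]\label{c:main}
For $A\subseteq P$, these two statements are equivalent:
\begin{enumerate}
\item[\rm(i)] In every representation of $P$ on a nonempty bounded closed convex subset of a Banach space, $(T_a)_{a\in A}$ has common approximate fixed points.
\item[\rm(ii)] The subgroup generated by $\pi(A)$ is contained in $\pi(P)\cup(-\pi(P))$.
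\end{enumerate}
In particular, {\rm(i)} holds for $A=P$ if and only if $G=\pi(P)\cup(-\pi(P))$.
\end{corollary}
\begin{proof}
(ii)$\Rightarrow$(i): This is Theorem~\ref{t:pos}.

(i)$\Rightarrow$(ii): Suppose that (ii) fails. Then $\pi(p)-\pi(q)\notin G_+\cup(-G_+)$ for some $p=a_1+\cdots+a_j$ and $q=a_{j+1}+\cdots+a_k$, with all $a_i\in A$. In the representation of Theorem~\ref{t:neg}, Fact~\ref{f:basic}(ii) gives
\[
(\forall x\in C)\quad1=\|T_px-T_qx\|\le\sum_{i=1}^k\|x-T_{a_i}x\|.
\]
Hence (i) fails.
\end{proof}

\begin{remark}
Here are four special cases.
\begin{enumerate}
\item[(i)] A commuting family consisting of bijective isometries of $C$ and one further nonexpansive mapping has common approximate fixed points. Take for $P$ the product of $\NN$ and the group generated by the isometries.
\item[(ii)] Every semigroup $(T_t)_{t\ge0}$ of nonexpansive self-mappings of $C$ has common approximate fixed points. Neither continuity nor measurability in $t$ is needed.
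\item[(iii)] Let $P=\{0,2,3,4,\ldots\}$. Since $3-2\notin P\cup(-P)$, there are commuting nonexpansive mappings $S$ and $T$ such that $S^3=T^2$ and $\|Sx-Tx\|=\diam C=1$ for all $x$.
\item[(iv)] Let $P=\NN^m$. Under \eqref{e:crit}, the sum of the coordinates is injective on $H$, so $H$ is cyclic. Thus words in $m$ commuting nonexpansive mappings are guaranteed common approximate fixed points exactly when they are all powers of one word.
\end{enumerate}
\end{remark}

\section{Mean Nonexpansive Mappings}\label{s:mean}

Let $\alpha_1,\ldots,\alpha_n$ be nonnegative numbers with sum $1$ and with $\alpha_1>0$. We now assume that $T\colon C\to C$ is \textbf{mean nonexpansive}, i.e.,
\begin{equation}\label{e:mean}
\boxed{(\forall x\in C)(\forall y\in C)\quad\sum_{j=1}^n\alpha_j\|T^jx-T^jy\|\le\|x-y\|.}
\end{equation}
Goebel and Jap\'on Pineda \cite{GJ} introduced this class. They obtained approximate fixed points when $\alpha_1$ is large ($\alpha_1\ge\frac12$ if $n=2$), and they left the remaining weights open. Gallagher \cite{Gallagher} used a product space to find approximate fixed points of the auxiliary mapping $T\circ(\alpha_1\Id+\alpha_2T)$ when $n=2$. Very recently, Ma \cite{Ma} obtained fixed points for arbitrary weights under convexity assumptions on the space, which cover Hilbert and CAT(0) spaces.

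We treat all weights in all Banach spaces. The first step is to replace the given weights by geometric ones; the proof is in Appendix~B.

\begin{lemma}[geometric weights]\label{l:geo}
There exists $\theta_0\in\left]0,1\right[$, depending only on $\alpha_1,\ldots,\alpha_n$, such that for every $\theta\in\left[\theta_0,1\right[$ and all $x$ and $y$ in $C$,
\begin{equation}
\sum_{i\ge1}(1-\theta)\theta^{i-1}\|T^ix-T^iy\|\le\|x-y\|.
\end{equation}
\end{lemma}

\begin{theorem}[fixed points of the average of the iterates]\label{t:mean}
Let $\theta=\sqrt{\theta_0}$, let $\lambda_i=(1-\theta)\theta^{i-1}$, and set $B=\sum_{i\ge1}\lambda_iT^i$. Then $B\colon C\to C$ is nonexpansive, and
\begin{equation}\label{e:res}
(\forall x\in C)\quad\|x-Tx\|\le\frac{1+\theta}{(1-\theta)^2}\,\|x-Bx\|.
\end{equation}
Consequently, $\Fix T=\Fix B$ and $\inf_{x\in C}\|x-Tx\|=0$.
\end{theorem}
\begin{proof}
The series defining $B$ converges in $C$. Since $\theta\ge\theta_0$, Lemma~\ref{l:geo} shows that $B$ is nonexpansive.

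Lift $x\in C$ to $\bx=(x_i)_{i\ge1}=(T^ix)_{i\ge1}$, and set $\sigma=\sum_{i\ge1}\lambda_i\|x-x_i\|$. With $\bR$ as in \eqref{e:R},
\[
Bx-x_i=(1-\lambda_i)\big((\bR\bx)_i-x_i\big)=\sum_{j\ne i}\lambda_j(x_j-x_i).
\]
The triangle inequality therefore gives
\begin{equation}\label{e:sigma}
\sigma\le\|x-Bx\|+2\sum_{k\ge1}\sum_{i\ge1}\lambda_i\lambda_{i+k}\|T^ix-T^ix_k\|.
\end{equation}
The weights in this sum factor as
\[
\lambda_i\lambda_{i+k}=\frac{\theta}{1+\theta}\,\lambda_k\,(1-\theta^2)\theta^{2(i-1)}.
\]
We apply Lemma~\ref{l:geo}, with parameter $\theta^2=\theta_0$, to the inner sum in \eqref{e:sigma}. This yields
\[
\sigma\le\|x-Bx\|+\frac{2\theta}{1+\theta}\,\sigma.
\]
Hence $\sigma\le\frac{1+\theta}{1-\theta}\|x-Bx\|$. Since $(1-\theta)\|x-Tx\|\le\sigma$, we obtain \eqref{e:res}, and so $\Fix B\subseteq\Fix T$. The opposite inclusion is clear. The last assertion follows from \eqref{e:res} and Fact~\ref{f:basic}(i) applied to $B$.
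\end{proof}

\begin{corollary}\label{c:fpp}
The set $C$ has the fixed point property for mean nonexpansive mappings if and only if it has the fixed point property for nonexpansive mappings.
\end{corollary}
\begin{proof}
Every nonexpansive mapping satisfies \eqref{e:mean}, which gives one implication. The other follows from $\Fix T=\Fix B$.
\end{proof}

\begin{remark}
The factor $2\theta/(1+\theta)$ equals $1-\sum_i\lambda_i^2$. It is less than $1$ precisely because $\bR$ omits the diagonal terms. For nonexpansive $T$ and finite averages of iterates, the equality of fixed point sets is due to Kirk \cite{Kirk}. Combined with the preprint \cite{OpenAI}, Corollary~\ref{c:fpp} gives $\Fix T\ne\varnothing$ whenever $X$ is reflexive.
\end{remark}

\begin{remark}[open problems]
Our methods leave three questions unanswered.
\begin{itemize}
\item[\textbf{Q1:}] Does $\ell_1$ or $c_0$ contain a counterexample to the common approximate fixed point problem?
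\item[\textbf{Q2:}] Does every amenable group of bijective isometries of $C$ have common approximate fixed points?
\item[\textbf{Q3:}] Can a representation of $\left[0,+\infty\right[^2$ with norm continuous orbits fail to have common approximate fixed points?
\end{itemize}
\end{remark}

\section*{Appendix A}

\begin{proof}[Proof of Lemma~\ref{l:chain}]
We work under \eqref{e:red}. A \textbf{$\gamma$-chain} is a chain, with links of arbitrary levels, that leads from some $v\in V$ to $\gamma+v$. Since $\gamma\ne0$, such a chain is nonempty, and $d_0(v,\gamma+v)=1$. In view of \eqref{e:dn}, it suffices to show that every $\gamma$-chain costs at least $1$.

Suppose that some $\gamma$-chain costs less than $1$, and let $N$ bound its levels. Consider all $\gamma$-chains with cost less than $1$ and levels at most $N$. Among them, choose one for which $(k_N,\ldots,k_0)\in\NN^{N+1}$ is lexicographically least, where $k_n$ counts the links of level $n$.

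Write its links as $(g_j,x_j,y_j)$, of level $n_j$, for $1\le j\le k$. Extend them to all $j\in\ZZ$ by
\[
(g_{j+k},x_{j+k},y_{j+k},n_{j+k})=(g_j+\gamma,x_j,y_j,n_j).
\]
Then
\begin{equation}\label{e:junction}
(\forall j\in\ZZ)\quad g_j+y_j=g_{j+1}+x_{j+1}.
\end{equation}
Any $k$ consecutive links form a $\gamma$-chain with the same cost and the same counts $k_n$.

Partition $\ZZ$ into \textbf{blocks}, namely the maximal intervals on which $g_j$ is constant. Since $g_{j+k}\ne g_j$, each block has at most $k$ elements. We say that the block $\{i,\ldots,j\}$ begins with $x_i$ and ends with $y_j$.

\texttt{Claim~1:} Some block both begins and ends with a pure element.

Suppose that $g_j\ne g_{j+1}$. Comparing first coordinates in \eqref{e:junction}, we see the following.
\begin{enumerate}
\item[(a)] If $y_j$ is mixed, then $x_{j+1}$ is pure and $g_{j+1}-g_j\in-P$.
\item[(b)] If $x_{j+1}$ is mixed, then $g_{j+1}-g_j\in P$.
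\end{enumerate}
Assume that the claim is false. If one block ends with a mixed element, then by (a) the next block begins with a pure element. It must therefore end with a mixed one, and the same holds for all later blocks. By (a), $g_{j+1}-g_j\in-P$ for all large $j$. Summing over a period gives $\gamma\in-P$, which is impossible.

Thus every block ends with a pure element, and so every block begins with a mixed one. Now (b) gives $\gamma\in P$, which is also impossible. This proves Claim~1.

\texttt{Claim~2:} The chosen chain is not minimal.

After shifting the indices, we may assume that the block from Claim~1 is $\{1,\ldots,r\}$, where $r\le k$. By \eqref{e:junction}, $y_j=x_{j+1}$ for $1\le j<r$. For $1\le j\le r$, choose a coupling $\kappa_j$ that attains $W_{d_{n_j}}(x_j,y_j)$.

The adjacent marginals agree. Hence there is a finite-state Markov chain $(m_0,\ldots,m_r)$ in $M$ such that $(m_{j-1},m_j)$ has law $\kappa_j$. Since $x_1$ and $y_r$ are pure, $m_0=x_1$ and $m_r=y_r$ with probability one. Taking expectations, we find a realization with these endpoints such that
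\begin{equation}\label{e:real}
\sum_{j=1}^rd_{n_j}(m_{j-1},m_j)\le\sum_{j=1}^rW_{d_{n_j}}(x_j,y_j)<1.
\end{equation}
If $n_j=0$, then \eqref{e:real} forces $m_{j-1}=m_j$, and we join these points by the empty chain. If $n_j\ge1$, then \eqref{e:dn} and \eqref{e:real} provide a chain of links of level $n_j-1$ from $m_{j-1}$ to $m_j$. Its cost can be taken arbitrarily close to $d_{n_j}(m_{j-1},m_j)$.

Concatenate these $r$ chains and translate them by $g_1$, which does not affect their costs. The result leads from $g_1+x_1$ to $g_r+y_r$, so it can replace the first $r$ links. With sufficiently close approximations, we obtain a $\gamma$-chain of cost less than $1$.

Let $n^*=\max\{n_1,\ldots,n_r\}$. The replacement decreases $k_{n^*}$ and leaves $k_n$ unchanged for $n>n^*$. This proves Claim~2, which contradicts the choice of the chain.
\end{proof}

\section*{Appendix B}

\begin{proof}[Proof of Lemma~\ref{l:geo}]
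We use the generating functions of classical renewal theory. Consider the polynomials
\[
\alpha(z)=\sum_{j=1}^n\alpha_jz^j\quad\text{and}\quad\beta(z)=\frac{1-\alpha(z)}{1-z}.
\]
We have $\beta(1)=\sum_jj\alpha_j>0$. If $z$ is a complex number with $|z|\le1$ and $z\ne1$, then
\[
\operatorname{Re}\alpha(z)\le\alpha_1\operatorname{Re}z+1-\alpha_1<1.
\]
Thus $\beta$ has no zero in the closed unit disc, and the series $1/\beta(z)=\sum_{i\ge0}b_iz^i$ has radius of convergence greater than $1$.

The numbers $u_k=b_0+\cdots+b_k$ are the Taylor coefficients of $1/(1-\alpha(z))=\sum_{r\ge0}\alpha(z)^r$. Hence $u_k\ge\alpha_1^k>0$. Since also $u_k\to1/\beta(1)>0$, we have $\eta=\inf_ku_k>0$. By dominated convergence, there exists $\theta_0\in\left]0,1\right[$ such that
\[
\sum_{i\ge0}|b_i|\big(\theta_0^{-i}-1\big)\le\eta.
\]
Let $\theta\in\left[\theta_0,1\right[$, and set $w_k=\theta^k\sum_{i=0}^kb_i\theta^{-i}$. Then $|\theta^{-k}w_k-u_k|\le\eta$, so $(w_k)_{k\in\NN}$ is nonnegative and summable. Its generating function is $1/\big((1-\theta z)\beta(z)\big)$. Therefore,
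\begin{equation}\label{e:gen}
\big(1-\alpha(z)\big)\sum_{k\ge0}w_kz^k=\frac{1-z}{1-\theta z}=1-\sum_{i\ge1}(1-\theta)\theta^{i-1}z^i.
\end{equation}

Now let $x$ and $y$ be in $C$, and set $\delta_k=\|T^kx-T^ky\|$. This sequence is bounded. Applying \eqref{e:mean} to $T^kx$ and $T^ky$ gives $\delta_k\ge\sum_j\alpha_j\delta_{k+j}$. Comparing coefficients in \eqref{e:gen} and rearranging absolutely convergent series, we conclude that
\[
\delta_0-\sum_{i\ge1}(1-\theta)\theta^{i-1}\delta_i
=\sum_{k\ge0}w_k\Big(\delta_k-\sum_{j=1}^n\alpha_j\delta_{k+j}\Big)\ge0.\qedhere
\]
\end{proof}

\end{document}
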